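\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cat}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dr}[1]{\mathcal Z(#1)}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\Crys}{\mathbf{Crys}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
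\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{The Drinfeld Center of the Representation Category of a Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for the category $\cat$ of finite-dimensional representations of $U_q(\g)$, with $\g$ any semisimple Lie algebra and over any algebraically closed field, the canonical braided functor
$$\big(\cat\boxtimes\cat^{\rev}\boxtimes\Rep(P/Q)\big)^\gamma\to\Dr{\cat}$$
is an equivalence if and only if $q$ is not a root of unity. This proves a conjecture of Alqady, who treated $\mathfrak{sl}_2$ over $\CC$. We classify the simple objects of $\Dr{\cat}$ for every $q$, with no restriction on its order or on the characteristic. At every complex root of unity, we show that $\Dr{\cat}$ and the center of the Temperley--Lieb category are wild. We also prove that the center of the category of $\g$--crystals is $\Rep(P/Q)$, which for $\mathfrak{sl}_2$ is a second conjecture of Alqady.
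\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Drinfeld center $\Dr{\cat}$ of a braided tensor category $\cat$ contains two copies of $\cat$, one for the braiding and one for its inverse. For a modular category these copies generate the center \cite[Chapter 8]{EGNO}, but the proof counts dimensions and says nothing about categories with infinitely many simple objects. The basic examples of the latter are the categories $\cat$ of finite-dimensional type I representations of the quantum groups $U_q(\g)$. Here the grading by the quotient $P/Q$ of the weight lattice by the root lattice gives further central objects, and one obtains a braided functor
$$Z:\big(\cat\boxtimes\cat^{\rev}\boxtimes\Rep(P/Q)\big)^\gamma\to\Dr{\cat},$$
where $\gamma$ is an explicit twist of the braiding.

Alqady \cite{Al} proved that $Z$ is an equivalence when $\g=\mathfrak{sl}_2$ and $q\in\CC^\times$ is not a root of unity, in which case $\cat$ is the Temperley--Lieb category $\TL(q;\CC)$. The proof embeds this category in an ultraproduct of modular categories. The same paper conjectures the result for all $\g$ (Conjecture 1), asks for the center of $\TL(q;\CC)$ at roots of unity (Problem 1), and conjectures, in response to a question of Etingof, that the center of the crystal limit is $\Rep(\ZZ/2\ZZ)$ (Conjecture 2).

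These questions have an earlier history in terms of Drinfeld doubles. Takeuchi \cite{Ta} classified the finite-dimensional representations of the quantum Lorentz group and proved their complete reducibility, which is closely related to the case of $\mathfrak{sl}_2$. Foster \cite{Fo} records conjectures, made in conversation with Ostrik, on the simple modules and the semisimplicity of the double of $U_q(\g)$ at generic $q$. For generic $q$ in characteristic zero, the irreducible Harish-Chandra modules of the double have been classified, following Joseph and Letzter \cite{JL}; see \cite{VY}. We therefore claim no novelty for the list of simple objects in that case. Quantum Harish-Chandra bimodules at roots of unity of odd order are studied by Vu \cite{Vu}.

Our approach is a highest weight theory for half-braidings which is insensitive to $q$ and to the ground field. Write $A^+$ and $A^-$ for the two central objects attached to $A\in\cat$. We prove in Theorem \ref{simples} that, \emph{for every $q$ and every algebraically closed field}, the objects
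$$L(\lambda)^+\otimes L(\mu)^-\otimes\chi,\qquad \lambda\text{ dominant},\quad \mu\text{ restricted},\quad \chi\text{ a character of }P/Q,$$
form a complete and irredundant list of simple objects of $\Dr{\cat}$. When $q$ is not a root of unity, every dominant weight is restricted. From this we deduce our main theorem (Theorem \ref{main}): \emph{$Z$ is an equivalence of braided tensor categories if and only if $q$ is not a root of unity}. This proves Conjecture 1 of \cite{Al}, and it does so in every characteristic, including those dividing $|P/Q|$, where the center is not semisimple.

At a root of unity one would like to pass from simple objects to indecomposable ones. We show in Theorem \ref{wild} that over $\CC$ this is a wild problem, for every $\g$ and every root of unity. By Corollary \ref{TLwild}, the same is true of the center of $\TL(q;\CC)$. Wildness of a different center, that of the Verlinde category $\mathbf{Ver}_p^+$ for $p\geq7$, was recently proved by Gelaki and Ostrik \cite{GO}. Finally, Theorem \ref{crystal} computes the center of the category of $\g$--crystals for every $\g$, and so proves Conjecture 2 of \cite{Al}.

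Several steps adapt familiar ideas. The factorization of matrix coefficients in Proposition \ref{top} is the triangular decomposition of the quantum function algebra \cite[Chapter 9]{Jo}. Lemma \ref{curtis} follows Curtis's argument for restricted modules \cite{Cu}, the central elements in Lemma \ref{casimir} are Drinfeld's \cite{Dr}, and Lemma \ref{ribet} is a variant of Ribet's lattice argument \cite{Ri}.

Section \ref{sec:prelim} fixes conventions and constructs $Z$. Section \ref{sec:hw} develops the highest weight theory, and Section \ref{sec:center} classifies the simple objects and proves the main theorem. Section \ref{sec:exceptional} treats roots of unity and crystals.

\section{Preliminaries on Quantum Groups and Their Centers}\label{sec:prelim}

Throughout, $\KK$ is an algebraically closed field of any characteristic and $q\in\KK^\times$.

\subsection*{Quantum Groups}

Let $\g\neq0$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$, and Weyl group $W$ with longest element $w_0$. Put $\rho=\sum\omega_i$. Let $P^+\subset P$ be the set of dominant weights and $Q^+\subset Q$ the monoid spanned by the $\alpha_i$; we order $P$ by $Q^+$. For $\lambda\in P$ write $\lambda=\sum\lambda_i\omega_i$. Normalize the invariant form so that short roots have squared length $2$. Fix $N\geq1$ with $N(P,P)\subset\ZZ$ and an $N$th root of $q$, so that $q^{(\lambda,\mu)}$ is a bicharacter of $P$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

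\begin{definition}
Let $\ell_i\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q_i^2$. A weight $\mu\in P^+$ is \emph{restricted} if $\mu_i<\ell_i$ for all $i$.
\end{definition}

Let $U$ be Lusztig's divided power form of $U_q(\g)$ over $\KK$, and let $U^+$ and $U^-$ be the subalgebras generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$. We use the coproduct
\begin{equation}\label{coproduct}
\Delta E_i^{(n)}=\sum_{a+b=n}q_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad
\Delta F_i^{(n)}=\sum_{a+b=n}q_i^{-ab}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.
\end{equation}
The antipode sends $E_i^{(a)}$ to $(-1)^aq_i^{a(a-1)}K_i^{-a}E_i^{(a)}$. Let $\cat$ be the category of finite-dimensional $P$--graded $U$--modules of type I, that is, of finite-dimensional unital modules over Lusztig's algebra $\dot U$. Submodules and morphisms are graded. We say that $f\in V^*$ is \emph{supported in weight $\zeta$} if it vanishes on all other weight spaces of $V$, and we write $(fu)(v)=f(uv)$.

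Let $V(\lambda)$ be the Weyl module with highest weight vector $v_\lambda$, and $\bar V(\mu)$ the Weyl module with lowest weight vector $\bar v_\mu$ of weight $-\mu$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The simple objects of $\cat$ are the heads $L(\lambda)$ of the $V(\lambda)$, for $\lambda\in P^+$. The character of $V(\lambda)$ is given by Weyl's formula, and all characters are $W$--invariant. If $q$ is not a root of unity, then $\cat$ is semisimple. See \cite[Chapter 31]{Lu}, \cite{APW}, and \cite[Chapters 5--6]{Ja}.

\item[(F2)] The category $\cat$ has a braiding given on vectors of weights $\zeta$ and $\zeta'$ by
$$\sigma(v\otimes v')=q^{-(\zeta,\zeta')}\sum_{\beta\in Q^+}\Theta_\beta(v'\otimes v),$$
where $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, $\Theta_0=1\otimes1$, and $\Theta_{\alpha_i}=-(q_i-q_i^{-1})F_i\otimes E_i$. Weyl modules and $\sigma$ are defined over any commutative base ring, compatibly with base change. See \cite[Chapter 32]{Lu} and \cite[Chapter 7]{Ja}.

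\item[(F3)] Let $V\in\cat$ and $v\in V_\zeta$. If all $\mu_i$ are large enough, there is a morphism $V(\mu+\zeta)\otimes\bar V(\mu)\to V$ sending $v_{\mu+\zeta}\otimes\bar v_\mu$ to $v$. See \cite[Sections 23.3 and 31.2]{Lu}; the factors appear there in the opposite order, and $\sigma$ exchanges the two generators up to a scalar.
\end{enumerate}

\subsection*{Drinfeld Center}

An object of $\Dr{\cat}$ is an object $M\in\cat$ with a \emph{half-braiding}, i.e.\ a natural isomorphism $\varphi_V:M\otimes V\to V\otimes M$ satisfying the hexagon axiom $\varphi_{V\otimes V'}=(1\otimes\varphi_{V'})(\varphi_V\otimes1)$. Morphisms are those of $\cat$ that commute with half-braidings. The half-braiding of $M\otimes M'$ is $(\varphi_V\otimes1)(1\otimes\varphi'_V)$, and the braiding $M\otimes M'\to M'\otimes M$ is $\varphi_{M'}$. The category $\Dr{\cat}$ is abelian and rigid, and its forgetful functor to $\cat$ is exact.

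For $A\in\cat$, put $A^+=(A,\sigma_{A,-})$ and $A^-=(A,\sigma_{-,A}^{-1})$. Objects $A^+$ and $B^-$ centralize each other, and $A\boxtimes B\mapsto A^+\otimes B^-$ is a braided tensor functor $\cat\boxtimes\cat^{\rev}\to\Dr{\cat}$ \cite[Section 8.6]{EGNO}.

\subsection*{The Canonical Functor}

Let $\Rep(P/Q)$ be the category of finite-dimensional representations of $P/Q$ over $\KK$. We regard $R\in\Rep(P/Q)$ as an object of $\Dr{\cat}$ with trivial $U$--action and with
$$\varphi_V(r\otimes v)=v\otimes\zeta\cdot r\qquad(v\in V_\zeta).$$
For every $M\in\Dr{\cat}$, the braiding $M\otimes R\to R\otimes M$ is the flip of vector spaces, so the flip is a morphism in $\Dr{\cat}$. Using it to reorder factors, we get a tensor functor
$$Z(A\boxtimes B\boxtimes R)=A^+\otimes B^-\otimes R.$$
The opposite braiding $R\otimes M\to M\otimes R$, for $M$ homogeneous of degree $g\in P/Q$, is the flip composed with the action of $g$ on $R$. Accordingly, we twist the braiding of $A\boxtimes B\boxtimes R$ with a homogeneous $A'\boxtimes B'\boxtimes R'$ by the action of $\deg A'+\deg B'$ on $R$, and we denote this twist by $\gamma$. Then $Z$ is braided. If $\operatorname{char}\KK$ does not divide $|P/Q|$, the twist is that of the bicharacter
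$$\gamma\big((g_1,g_2,\chi),(g_1',g_2',\chi')\big)=\chi(g_1'+g_2'),$$
which for $\mathfrak{sl}_2$ is the one in \cite{Al}.

\section{Highest Weights in the Center}\label{sec:hw}

In this section $q$ is arbitrary and $(M,\varphi)$ is an object of $\Dr{\cat}$.

\subsection*{Matrix Coefficients}

For $V\in\cat$, $v\in V$, and $f\in V^*$, define a linear operator on $M$ by
$$\varphi_{f,v}(m)=(f\otimes1)\varphi_V(m\otimes v).$$
If $v$ has weight $\zeta$ and $f$ is supported in weight $\zeta'$, then $\varphi_{f,v}$ has degree $\zeta-\zeta'$. Naturality, the hexagon axiom, and $U$--linearity give
\begin{gather}
\varphi_{f\circ\pi,v}=\varphi_{f,\pi(v)},\qquad \varphi_{f\otimes f',v\otimes v'}=\varphi_{f',v'}\varphi_{f,v},\label{mult}\\
\sum\varphi_{f,u_{(2)}v}\,u_{(1)}=\sum u_{(2)}\,\varphi_{fu_{(1)},v},\label{cross}
\end{gather}
for morphisms $\pi$ of $\cat$ and $u\in U$. The $\varphi_{f,v}$ thus span a graded unital subalgebra $\cA$ of $\End_\KK(M)$. The subobjects of $M$ in $\Dr{\cat}$ are the graded subspaces stable under $U$ and $\cA$.

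\begin{lemma}\label{generation}
If $H\subset M$ is a graded $U^+$--stable subspace, then the subobject generated by $H$ is $U^-\cA H$.
\end{lemma}

\begin{proof}
Take $u=E_i^{(n)}$ in \eqref{cross}. The left side maps $H$ into $\cA H$. The right side is $E_i^{(n)}\varphi_{fK_i^n,v}$ plus an element of $\sum_{b<n}E_i^{(b)}\cA$. By induction on $n$, the space $\cA H$ is $U^+$--stable. Hence $U^-\cA H$ is $U$--stable.

Next, let $Y$ be graded and $\cA$--stable, and take $u=F_i^{(n)}$ in \eqref{cross}. The right side maps $Y$ into $Y'=\sum_bF_i^{(b)}Y$. The left side is $\varphi_{f,K_i^{-n}v}F_i^{(n)}$ plus an element of $\sum_{a<n}\cA F_i^{(a)}$. By induction on $n$, the space $Y'$ is $\cA$--stable. Starting from $Y=\cA H$ and iterating over the indices $i$, we see that $U^-\cA H$ is $\cA$--stable.
\end{proof}

\subsection*{The Top Weight Space}

\begin{proposition}\label{top}
Let $\nu$ be a maximal weight of $M$.
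\begin{enumerate}
\item There is a unique representation $t$ of the group $P$ on $M_\nu$ such that
$$\varphi_{f,v}|_{M_\nu}=f(v)\,t(\zeta)$$
whenever $v$ has weight $\zeta$ and $f$ is supported in weight $\zeta$.
\item If $H\subset M_\nu$ is $t$--stable, then the subobject generated by $H$ meets $M_\nu$ exactly in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\pi:V(\lambda)\otimes\bar V(\mu)\to V$ as in (F3), with $\lambda=\mu+\zeta$. Write $f\circ\pi=\sum_jf_j\otimes f_j'$, where $f_j$ and $f_j'$ are supported in single weights with sum $\zeta$. By \eqref{mult},
$$\varphi_{f,v}=\sum_j\varphi_{f'_j,\bar v_\mu}\,\varphi_{f_j,v_\lambda}.$$
The degree of $\varphi_{f_j,v_\lambda}$ lies in $Q^+$, so this operator kills $M_\nu$ unless $f_j$ is supported in weight $\lambda$. In that case $f_j'$ is supported in weight $-\mu$. The surviving terms of $f\circ\pi$ add up to $f(v)\,v_\lambda^*\otimes\bar v_\mu^*$, where the star denotes the coordinate functional of a one-dimensional weight space. Therefore
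$$\varphi_{f,v}|_{M_\nu}=f(v)\,\varphi_{\bar v_\mu^*,\bar v_\mu}\varphi_{v_\lambda^*,v_\lambda}|_{M_\nu}.$$
For any two pairs $(f,v)$ of weight $\zeta$, in any two modules, we can use the same $\mu$. So $t(\zeta)$ is well defined. By \eqref{mult}, $t(\zeta+\zeta')=t(\zeta')t(\zeta)$, and $t(0)=1$ because the half-braiding with the unit object is the identity. This proves (1).

The space $H$ is killed by all $E_i^{(n)}$ with $n>0$, so it generates $U^-\cA H$. Since $\nu$ is maximal, the $\nu$--weight space of this subobject is $\cA_0H$, where $\cA_0$ is the degree zero part of $\cA$. By (1), $\cA_0H=H$.
\end{proof}

Morphisms of $\Dr{\cat}$ clearly intertwine the representations $t$ on a common maximal weight.

\begin{corollary}\label{unique}
If $M$ is simple and $\nu$ is a maximal weight of $M$, then $\dim M_\nu=1$. The pair $(\nu,t)\in P\times\Hom(P,\KK^\times)$ determines $M$ up to isomorphism.
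\end{corollary}

\begin{proof}
The commuting operators $t(\zeta)$ have a common eigenline, which generates $M$. By Proposition \ref{top}(2), this line is $M_\nu$. Let $M'$ be simple with the same pair, and choose nonzero $m\in M_\nu$ and $m'\in M_\nu'$. The subobject of $M\oplus M'$ generated by $(m,m')$ has a one-dimensional $\nu$--weight space, so it contains neither summand. It is therefore the graph of an isomorphism.
\end{proof}

\subsection*{Integrality}

\begin{proposition}\label{integrality}
Let $\nu$ be a maximal weight of $M$. Then $\nu$ is dominant, and for each $i$ we have
$$\prod_{j=0}^{\nu_i}\big(t(\alpha_i)-q_i^{2j-\nu_i}\big)=0\quad\text{on }M_\nu.$$
\end{proposition}

\begin{proof}
Dominance follows from the $W$--invariance of $\ch M$. Put $k=\nu_i+1$, and drop the index $i$ from $E_i$, $F_i$, and $K_i$. The simple reflection $s_i$ sends $\nu-k\alpha_i$ to $\nu+\alpha_i$, so $M_{\nu-k\alpha_i}=0$.

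Take $V=V(k\omega_i)$, $f=v_{k\omega_i}^*$, and $v=F^{(k)}v_{k\omega_i}$. Then $v$ has weight $\zeta=k\omega_i-k\alpha_i$ and $f(E^{(k)}v)=1$. The operator $\varphi_{f,v}$ has degree $-k\alpha_i$, so it kills $M_\nu$.

The Hopf algebra identity $1\otimes u=\sum(S(u_{(1)})\otimes1)\Delta(u_{(2)})$ reads, for $u=E^{(k)}$,
$$1\otimes E^{(k)}=\sum_{a+b=k}(-1)^aq_i^{a(k-1)}\,(K^{-k}E^{(a)}\otimes1)\,\Delta(E^{(b)}).$$
Apply this to $\varphi_V(m\otimes v)$ with $m\in M_\nu$, and then apply $f\otimes1$. Since $\varphi_V$ is $U$--linear and $\Delta(E^{(b)})(m\otimes v)=q_i^{b\nu_i}m\otimes E^{(b)}v$, we get
$$0=E^{(k)}\varphi_{f,v}m=q_i^{-k^2}\sum_{a+b=k}(-1)^aq_i^{a(k-1)+b\nu_i}\,\varphi_{fE^{(a)},E^{(b)}v}\,m.$$
In each term the vector has weight $\zeta+b\alpha_i$ and the functional is supported in that weight. Their pairing is the quantum binomial coefficient $\qbin{k}{a}_{q_i}$. By Proposition \ref{top}(1) and the quantum binomial theorem,
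$$0=t(\zeta)\sum_{a+b=k}(-1)^aq_i^{a(k-1)}\qbin{k}{a}_{q_i}\big(q_i^{\nu_i}t(\alpha_i)\big)^bm
=t(\zeta)\prod_{j=0}^{k-1}\big(q_i^{\nu_i}t(\alpha_i)-q_i^{2j}\big)m.$$
The claim follows because $t(\zeta)$ is invertible.
\end{proof}

\section{The Center of $\cat$}\label{sec:center}

\subsection*{Simple Objects}

We continue to allow any $q$.

\begin{definition}
For $\lambda,\mu\in P^+$ and $R\in\Rep(P/Q)$, put $S(\lambda,\mu,R)=L(\lambda)^+\otimes L(\mu)^-\otimes R$.
\end{definition}

All weights of this object are at most $\lambda+\mu$, and its top weight space is identified with $R$. Only the leading terms in (F2) contribute to the action of $P$ on that space, which is therefore
\begin{equation}\label{topS}
t(\zeta)\,r=q^{(\mu-\lambda,\zeta)}\,\zeta\cdot r.
\end{equation}

To prove simplicity we study the double braiding. For $B,V\in\cat$, let $\Omega^B_V=\sigma_{V,B}\sigma_{B,V}$, and define operators on $B$ by $\Omega_{f,v}(x)=(1\otimes f)\Omega^B_V(x\otimes v)$.

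\begin{lemma}\label{curtis}
If $\mu$ is restricted and $B=L(\mu)$, then the operators $\Omega_{f,v}$, for all $V\in\cat$, generate the algebra $\End_\KK(B)$.
\end{lemma}

\begin{proof}
Let $\cB$ be the graded algebra that they generate, and let $x$ be a highest weight vector of $B$.

Take $V=\bar V(\omega_i)$ with lowest weight vector $\bar v$, so that $F_iE_i\bar v=\bar v$. By (F2), on each weight space of $B$ the operator $\Omega_{(E_i\bar v)^*,\bar v}$ is a nonzero multiple of $(q_i-q_i^{-1})F_i$, and $\Omega_{\bar v^*,E_i\bar v}$ is a nonzero multiple of $(q_i-q_i^{-1})E_i$. We claim that
\begin{equation}\label{inB}
F_i^{(a)}x\in\cB x\quad\text{and}\quad x^*E_i^{(a)}\in x^*\cB\qquad\text{for all }a\geq0.
\end{equation}
If $a>\mu_i$, both expressions vanish, as $\mu-a\alpha_i$ is not a weight of $B$. If $1\leq a\leq\mu_i$, then $a<\ell_i$. Hence $q_i\neq q_i^{-1}$, the divided powers are multiples of $F_i^a$ and $E_i^a$, and \eqref{inB} follows.

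Since $\Omega^B_V$ is $U$--linear, we have $\sum\Omega_{f,u_{(2)}v}\,u_{(1)}=\sum u_{(1)}\Omega_{fu_{(2)},v}$. Take $u=F_i^{(n)}$ and $u=E_i^{(n)}$, and argue by induction on $n$ as in Lemma \ref{generation}, and then on the length of a product of generators of $\cB$. This gives
$$F_i^{(n)}\cB x\subset\sum_a\cB F_i^{(a)}x,\qquad x^*\cB E_i^{(n)}\subset\sum_ax^*E_i^{(a)}\cB.$$
By \eqref{inB}, the space $\cB x$ is stable under $U^-$ and $x^*\cB$ is stable under $U^+$. As $B$ is simple, $\cB x=B$ and $x^*\cB=B^*$.

Let $y$ span the lowest weight space of $B$. There is $p\in\cB$ of degree $w_0\mu-\mu$ with $px=y$, and $p$ kills every other weight space for degree reasons. There is also $p'\in\cB$ of the opposite degree with $x^*(p'y)=1$. Then $p'p$ is the rank one projection $x\otimes x^*$. Hence $\cB$ contains $\cB x\otimes x^*\cB=\End_\KK(B)$.
\end{proof}

\begin{theorem}\label{simples}
For every $\g$, $\KK$, and $q$, the objects $S(\lambda,\mu,\chi)$ with $\lambda\in P^+$, $\mu$ restricted, and $\chi\in\Hom(P/Q,\KK^\times)$ are simple and pairwise non-isomorphic. Every simple object of $\Dr{\cat}$ is isomorphic to one of them.
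\end{theorem}

\begin{proof}
Since $\chi$ is an invertible object, it is enough to prove simplicity for $M=A^+\otimes B^-$, with $A=L(\lambda)$ and $B=L(\mu)$. The hexagon axioms give
$$\varphi_V^{-1}\sigma_{M,V}=1_A\otimes\Omega^B_V.$$
If $M'\subset M$ is a subobject, this map preserves $M'\otimes V$. By Lemma \ref{curtis}, $M'$ is stable under $1\otimes\End_\KK(B)$, so $M'=A'\otimes B$ for a graded subspace $A'\subset A$. The identity $u\otimes1=\sum\Delta(u_{(1)})(1\otimes S(u_{(2)}))$ shows that $A'$ is a submodule. Thus $M'=0$ or $M'=M$.

By \eqref{topS}, the pair $(\nu,t)$ attached to $S(\lambda,\mu,\chi)$ satisfies $\nu=\lambda+\mu$ and $t(\alpha_i)=q_i^{2\mu_i-\nu_i}$. It determines each $\mu_i$ modulo $\ell_i$, hence the restricted weight $\mu$, and then $\lambda$ and $\chi$. So the list is irredundant.

Finally, let $M$ be simple, with a pair $(\nu,t)$ as in Corollary \ref{unique}. By Proposition \ref{integrality}, $t(\alpha_i)=q_i^{2j-\nu_i}$ for some $0\leq j\leq\nu_i$. Let $\mu_i$ be the least such $j$. Then $\mu$ is restricted and $\lambda=\nu-\mu$ is dominant. The character $\chi(\zeta)=q^{(\lambda-\mu,\zeta)}t(\zeta)$ is trivial on $Q$. By \eqref{topS} and Corollary \ref{unique}, $M\cong S(\lambda,\mu,\chi)$.
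\end{proof}

When $q$ is a root of unity, put
$$P_\ell=\bigoplus_i\ZZ\ell_i\omega_i=\{\zeta\in P\mid q^{2(\zeta,\alpha)}=1\text{ for all }\alpha\in Q\},\qquad P_\ell^+=P_\ell\cap P^+.$$
Each $a\in P_\ell$ defines a character $\chi_a=q^{2(a,-)}$ of $P/Q$.

\begin{corollary}\label{transparent}
If $q$ is a root of unity and $a\in P_\ell^+$, then $L(a)^-\cong L(a)^+\otimes\chi_a$, and all weights of $L(a)$ lie in $P_\ell$.
\end{corollary}

\begin{proof}
Both objects are simple already in $\cat$, and they have the same pair $(\nu,t)$. So they are isomorphic. By Schur's Lemma the isomorphism is a scalar on $L(a)$, so the two half-braidings coincide. Comparing their leading terms on a vector of weight $\eta$ gives $q^{(\eta,\zeta)}=\chi_a(\zeta)q^{-(\eta,\zeta)}$ for all $\zeta\in P$. Hence $\eta\in P_\ell$.
\end{proof}

\subsection*{Blocks}

Suppose now that $q$ is not a root of unity. Let $\mathcal Z_{\lambda,\mu}$ be the full subcategory of objects whose composition factors all have the form $S(\lambda,\mu,\chi)$, for various $\chi$.

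\begin{lemma}\label{casimir}
We have $\Dr{\cat}=\bigoplus_{\lambda,\mu\in P^+}\mathcal Z_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
For $V\in\cat$, the map $V\otimes V^*\to\KK$ given by $v\otimes f\mapsto f(K_{-2\rho}v)$ is $U$--linear, where $K_{-2\rho}$ acts on $V_\zeta$ by $q^{-2(\rho,\zeta)}$. Together with the coevaluation, it defines partial traces over $V^+$ and $V^-$ in $\Dr{\cat}$. Let $c^\pm_V(M)$ be the partial trace of the double braiding of $M$ with $V^\pm$. These are natural endomorphisms of the identity functor of $\Dr{\cat}$, so they commute with each other.

Let $V$ be simple of degree $g\in P/Q$, and let $M=S(\lambda,\mu,\chi)$. Since $L(\mu)^-$ centralizes $V^+$, the scalar $c_V^+(M)$ is $\chi(g)$ times the partial trace of $\Omega_V^{L(\lambda)}$. Likewise, $c_V^-(M)$ is $\chi(g)$ times the partial trace of $(\Omega_V^{L(\mu)})^{-1}$. Evaluate the former on a highest weight vector and the latter on a lowest weight vector. Only the leading terms in (F2) contribute, and we find
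$$c_V^+(M)=\sum_\zeta\dim V_\zeta\;\chi(\zeta)q^{-2(\lambda+\rho,\zeta)},\qquad
c_V^-(M)=\sum_\zeta\dim V_\zeta\;\chi(\zeta)q^{2(\mu+\rho,\zeta)}.$$
In the second formula we used $w_0\mu-\rho=w_0(\mu+\rho)$ and the $W$--invariance of $\ch V$.

The characters of simple modules span $\KK[P]^W$, which separates the $W$--orbits on $\Hom(P,\KK^\times)$. So the scalars $c^+_V(M)$ determine the orbit of $\chi q^{-2(\lambda+\rho,-)}$. Restricting to $Q$, and using that $q$ is not a root of unity, we recover the orbit of $\lambda+\rho$ and hence $\lambda$. In the same way the scalars $c_V^-(M)$ determine $\mu$. Decomposing an arbitrary object into joint generalized eigenspaces for the $c_V^\pm$ proves the lemma.
\end{proof}

\begin{lemma}\label{block}
The functor $S(\lambda,\mu,-):\Rep(P/Q)\to\mathcal Z_{\lambda,\mu}$ is an equivalence.
\end{lemma}

\begin{proof}
Put $\nu=\lambda+\mu$. For $M\in\mathcal Z_{\lambda,\mu}$, let $T(M)$ be the space $M_\nu$ with $\zeta\in P$ acting by $q^{(\lambda-\mu,\zeta)}t(\zeta)$. The polynomial in Proposition \ref{integrality} has distinct roots, so $t(\alpha_i)$ is diagonalizable. By \eqref{topS}, its only eigenvalue is $q_i^{\mu_i-\lambda_i}$. Thus $Q$ acts trivially on $T(M)$, and we obtain a functor $T:\mathcal Z_{\lambda,\mu}\to\Rep(P/Q)$ with $T\circ S(\lambda,\mu,-)\cong\mathrm{Id}$. It remains to see that $T$ is fully faithful.

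The functor $T$ is exact and kills no simple object, so it is faithful and reflects isomorphisms. Given $\theta:T(M)\to T(M')$, let $M''\subset M\oplus M'$ be the subobject generated by the graph of $\theta$. By Proposition \ref{top}(2), $T(M'')$ is this graph. The projection $M''\to M$ is therefore an isomorphism, and the composite $M\cong M''\to M'$ induces $\theta$.
\end{proof}

\begin{theorem}\label{main}
Let $\g$ be any semisimple Lie algebra and $\KK$ any algebraically closed field. The functor
$$Z:\big(\cat\boxtimes\cat^{\rev}\boxtimes\Rep(P/Q)\big)^\gamma\to\Dr{\cat}$$
is an equivalence of braided tensor categories if and only if $q$ is not a root of unity.
\end{theorem}

\begin{proof}
If $q$ is not a root of unity, then $\cat$ is semisimple, so the domain of $Z$ is a direct sum of copies of $\Rep(P/Q)$ indexed by pairs $(\lambda,\mu)$. On each copy $Z$ is the functor $S(\lambda,\mu,-)$. Now apply Lemmas \ref{casimir} and \ref{block}. If $q$ is a root of unity, then Corollary \ref{transparent} with $a\neq0$ exhibits two non-isomorphic objects with isomorphic images.
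\end{proof}

\begin{corollary}
If $q$ is not a root of unity, then $\Dr{\cat}$ is semisimple if and only if $\operatorname{char}\KK$ does not divide $|P/Q|$. \hfill$\square$
\end{corollary}

\section{The Exceptional Cases and Concluding Remarks}\label{sec:exceptional}

\subsection*{The Root of Unity Case}

In this subsection $\KK=\CC$ and $q$ is a root of unity of any order; the values $q=\pm1$ are allowed. Put $\kappa=\sum_i(\ell_i-1)\omega_i$ and $\St=L(\kappa)$. We need one further fact, which is classical for odd orders and is proved for all orders by Negron \cite{Ne}.

\begin{enumerate}
\item[(F4)] The module $\St$ is projective and injective in $\cat$.
\end{enumerate}

Let $a\in P_\ell^+$. By Corollary \ref{transparent}, $(L(a)\otimes\St)^-\cong S(a,\kappa,\chi_a)$, which is simple. So $L(a)\otimes\St$ is simple in $\cat$, and it is projective by (F4). The surjection onto it from the Weyl module then splits, whence
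\begin{equation}\label{steinberg}
L(a)\otimes\St\cong L(a+\kappa)=V(a+\kappa).
\end{equation}
Let $\mathcal E\subset\cat$ be the tensor subcategory of modules with all weights in $P_\ell$. Its simple objects are the $L(a)$ with $a\in P_\ell^+$. For $Y\in\mathcal E$, the module $Y\otimes\St$ is semisimple, since its composition factors are projective. Setting
$$\Sigma(Y)=Y^+\otimes\St^+\otimes\St^-,\qquad\Sigma_a=\Sigma(L(a))\cong S(a+\kappa,\kappa,1),$$
we conclude that the $\Sigma_a$ are distinct simple objects and that
\begin{equation}\label{Sigma}
\Sigma(Y)\cong\bigoplus_a\Sigma_a^{\oplus[Y:L(a)]},\qquad [Y:L(a)]=\dim\Hom_\cat\big(L(a)\otimes\St,\,Y\otimes\St\big).
\end{equation}

\begin{lemma}\label{ribet}
There is $\eta\in P_\ell^+$ such that $\Ext^1_{\Dr{\cat}}(\Sigma_0,\Sigma_\eta)\neq0$ and $L(\eta)$ has at least three distinct weights.
\end{lemma}

\begin{proof}
Fix $i$, and put $a=\ell_i\omega_i$ and $a^*=-w_0a$. Let $\cO=\CC[[h]]$, with fraction field $\mathbb F$, and deform $q^{1/N}$ to $q^{1/N}e^h$. Let $\cat_\cO$ be the category of type I modules over the corresponding $\cO$--form of $U$ that are free of finite rank over $\cO$. Consider the object
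$$X=V_\cO(a+\kappa)^+\otimes V_\cO(a^*+\kappa)^-$$
of its center. By \eqref{steinberg} and Corollary \ref{transparent},
$$X/hX\cong\Sigma\big(L(a)\otimes L(a)^*\big)\otimes\chi,\qquad\text{where }\chi=\chi_{a^*}.$$
By \eqref{Sigma}, the multiplicity of $\Sigma_0\otimes\chi$ in $X/hX$ is $\dim\End_\cat(L(a)\otimes\St)=1$. There are other composition factors, since $\dim L(a)>1$.

Let $\Lambda\subset\End_\cO(X)$ be the $\cO$--algebra generated by the quantum group, the weight projections, and the operators $\varphi_{f,v}$ for modules in $\cat_\cO$. The deformed parameter is not a root of unity. So over $\overline{\mathbb F}$ every module is a sum of Weyl modules, and $\overline{\mathbb F}\otimes X$ is simple in the center by Theorem \ref{simples}. By Burnside's Theorem, $\mathbb F\otimes\Lambda=\End_{\mathbb F}(\mathbb F\otimes X)$.

We claim that for every $\Lambda$--stable lattice $X'\subset\mathbb F\otimes X$, the module $X'/hX'$ is naturally an object of $\Dr{\cat}$. For $Y\in\cat_\cO$, the map $\varphi_Y$ restricts to $X'\otimes Y\to Y\otimes X'$, and this restriction is invertible because its determinant is a unit. By (F3), every $V\in\cat$ is a quotient of some $Y\in\cat_\cO$. The kernel is again in $\cat_\cO$, so $\varphi_Y$ descends to an isomorphism $(X'/hX')\otimes V\to V\otimes(X'/hX')$. Given a morphism $V\to V'$ and covers $Y$ and $Y'$, the fiber product $Y\times_{V'}Y'$ lies in $\cat_\cO$ and covers $V$. This shows that the descended maps are independent of the covers and natural. The hexagon axiom follows by tensoring covers, which proves the claim. The matrix coefficients of $X'/hX'$ are exactly the reductions of those of $X'$. Hence, for these objects, subquotients and morphisms between them are the same in $\Dr{\cat}$ as in $\Lambda$--modules.

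Since $\cO$ is complete, the simple $\Lambda$--module $\Sigma_0\otimes\chi$ has a projective cover $\Lambda\epsilon$, with $\epsilon$ an idempotent. The rank of $\epsilon X$ is the multiplicity computed above, namely $1$. Thus $\mathbb F\otimes\Lambda\epsilon\cong\mathbb F\otimes X$, and we may take $X'=\Lambda\epsilon$. The object $X'/hX'$ has simple head $\Sigma_0\otimes\chi$, and by the Brauer--Nesbitt Theorem it has the same composition factors as $X/hX$. A constituent of its second radical layer gives $\Ext^1(\Sigma_0,\Sigma_\eta)\neq0$ for some $\eta\neq0$ with $[L(a)\otimes L(a)^*:L(\eta)]>0$.

The weight $\eta$ belongs to the simple factor of $\g$ containing $\alpha_i$. If that factor has rank at least $2$, then $W\eta$ has at least three elements. If it has rank $1$, then \eqref{steinberg} shows that $L(a)$ has weights $\pm a$, so that $\eta=2a$, and that $L(2a)$ has weights $2a,0,-2a$.
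\end{proof}

\begin{theorem}\label{wild}
For every $\g$ and every root of unity $q\in\CC$, there are a finite-dimensional algebra $D$ of wild representation type and an exact fully faithful functor $D\text{--}\mathbf{mod}\to\Dr{\cat}$. All objects in its image are projective as objects of $\cat$.
\end{theorem}

\begin{proof}
Let $\eta$ be as in Lemma \ref{ribet}, and let $b,c\in P_\ell^+$. Since $\Sigma_b=L(b)^+\otimes\Sigma_0$, rigidity gives
$$\Ext^1(\Sigma_b,\Sigma_c)\cong\Ext^1\big(\Sigma_0,\Sigma(L(b)^*\otimes L(c))\big).$$
By \eqref{steinberg} and \eqref{Sigma}, the multiplicity of $\Sigma_\eta$ in the last object equals that of $V(c+\kappa)$ in the semisimple module $L(\eta)\otimes V(b+\kappa)$. If all $b_i$ are large, Weyl's formula gives
$$\ch L(\eta)\cdot\ch V(b+\kappa)=\sum_\zeta\dim L(\eta)_\zeta\,\ch V(b+\zeta+\kappa),$$
with every $b+\zeta$ in $P_\ell^+$. Let $\zeta_1,\zeta_2,\zeta_3$ be distinct weights of $L(\eta)$. We have shown that
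$$\Ext^1(\Sigma_b,\Sigma_{b+\zeta_j})\neq0\qquad(j=1,2,3)$$
whenever all $b_i$ are large.

Consider the graph on $P_\ell\times\{0,1\}$ with an edge from $(b,0)$ to each $(b+\zeta_j,1)$. It is trivalent and its components are infinite. So it has a finite connected subgraph $\Gamma$ with three trivalent vertices, and such a graph is neither a Dynkin nor an extended Dynkin diagram. Translate $\Gamma$ far into the dominant chamber. Drawing an arrow $\Sigma_b\to\Sigma_c$ for each edge from $(b,0)$ to $(c,1)$ then gives a finite subquiver of the Ext-quiver of $\Dr{\cat}$. Let $D$ be its path algebra modulo all paths of length two.

The category $\Dr{\cat}$ is locally finite, so it is the category of finite-dimensional comodules over a pointed coalgebra. The second term of the coradical filtration of this coalgebra is spanned by the vertices and arrows of the Ext-quiver \cite{CM}. Our subquiver spans a subcoalgebra, which gives the required functor. The algebra $D$ has radical square zero and its separated quiver contains $\Gamma$, so it is wild by the usual reduction to hereditary algebras \cite[Section X.2]{ARS}. Finally, each $\Sigma_b$ is projective in $\cat$, hence so is any iterated extension of such objects.
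\end{proof}

For $\g=\mathfrak{sl}_2$, the category $\TL(q;\CC)$ is monoidally equivalent to the full subcategory of tilting modules in $\cat$; see \cite[Section 3]{Al} and the references there. This subcategory contains all projective modules, and every $V\in\cat$ is a quotient of the projective module $\St^*\otimes\St\otimes V$.

\begin{corollary}\label{TLwild}
Let $q\in\CC$ be a root of unity and $\g=\mathfrak{sl}_2$. Then $\Dr{\TL(q;\CC)}$ is equivalent to the full subcategory of $\Dr{\cat}$ of objects whose underlying module is tilting. In particular, it has a full subcategory equivalent to the module category of a wild algebra.
\end{corollary}

\begin{proof}
Let $\varphi$ be a half-braiding on $M$ with respect to tilting modules. The functors $M\otimes-$ and $-\otimes M$ are exact on $\cat$, so the restriction of $\varphi$ to projective modules extends uniquely to a natural isomorphism on $\cat$. By naturality with respect to surjections from projective modules, the extension agrees with $\varphi$ on tilting modules, satisfies the hexagon axiom, and commutes with every morphism that commutes with $\varphi$. This proves the first claim, and the second follows from Theorem \ref{wild}.
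\end{proof}

\subsection*{The Crystal Limit}

Let $\KK$ be arbitrary again. Let $\Crys$ be the $\KK$--linearized category of finite disjoint unions of the highest weight crystals $B(\lambda)$, $\lambda\in P^+$ \cite{Ka}. We identify a crystal with its linear span, so that morphisms are the weight-preserving linear maps commuting with all $\tilde e_i$ and $\tilde f_i$. This category is semisimple with simple objects $B(\lambda)$. For $\mathfrak{sl}_2$ it is the category $\mathbf{CrysTL}$ of \cite{Al}, by \cite{AS}.

We use Kashiwara's tensor product rule: $\tilde e_i$ acts on the left factor of $b\otimes b'$ if and only if $\phi_i(b)\geq\varepsilon_i(b')$, and $\tilde f_i$ does so if and only if $\phi_i(b)>\varepsilon_i(b')$. The opposite convention reverses the tensor product and leads to the same result. Let $b_\lambda$ be the highest element of $B(\lambda)$. As in Section \ref{sec:prelim}, the grading by $P/Q$ gives a fully faithful braided functor $\Rep(P/Q)\to\Dr{\Crys}$.

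\begin{theorem}\label{crystal}
For every $\g$ and $\KK$, the functor $\Rep(P/Q)\to\Dr{\Crys}$ is an equivalence.
\end{theorem}

\begin{proof}
Let $(M,\varphi)\in\Dr{\Crys}$, and write $\varphi_\lambda$ for $\varphi_{B(\lambda)}$. We first show that
\begin{equation}\label{crystalclaim}
\varphi_\mu^{-1}(b_\mu\otimes M)=M\otimes b_\mu\qquad\text{for all }\mu\in P^+.
\end{equation}
Let $d$ bound the heights of those differences of weights of $M$ that lie in $Q^+$, and choose $\lambda$ with all $\lambda_i>2d$. Let $\iota:B(\lambda+\mu)\to B(\lambda)\otimes B(\mu)$ be the embedding with $\iota(b_{\lambda+\mu})=b_\lambda\otimes b_\mu$. Any $b'\in B(\lambda)$ obtained from $b_\lambda$ by at most $d$ lowering operators has $\phi_i(b')\geq\lambda_i-2d>0=\varepsilon_i(b_\mu)$. So $\iota$ sends every element obtained from $b_{\lambda+\mu}$ by at most $d$ lowering operators into $B(\lambda)\otimes b_\mu$.

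Let $m\in M$ be a weight vector. Since $\varphi$ preserves weights, only such elements occur in $\varphi_{\lambda+\mu}^{-1}(b_{\lambda+\mu}\otimes m)$. By the hexagon axiom and naturality with respect to $\iota$,
$$b_\lambda\otimes\varphi_\mu^{-1}(b_\mu\otimes m)=(\varphi_\lambda\otimes1)(1\otimes\iota)\,\varphi_{\lambda+\mu}^{-1}(b_{\lambda+\mu}\otimes m)\in B(\lambda)\otimes M\otimes b_\mu.$$
This gives one inclusion in \eqref{crystalclaim}, and equality follows by counting dimensions.

Now take all $\mu_i$ large. Then every $\tilde e_i$ kills $b_\mu\otimes M$, and hence kills $M\otimes b_\mu$ by \eqref{crystalclaim}. But $\tilde e_i(m\otimes b_\mu)=\tilde e_im\otimes b_\mu$ for all $m$. Thus every $\tilde e_i$ kills $M$, and $M$ is a sum of copies of $B(0)$.

Consequently, $\varphi_\lambda(m\otimes b)=b\otimes t(\lambda)m$ for an invertible operator $t(\lambda)$ on $M$. By the hexagon axiom, $t(\nu)=t(\mu)t(\lambda)$ whenever $B(\nu)$ occurs in $B(\lambda)\otimes B(\mu)$. Taking $\nu=\lambda+\mu$, we see that $t$ extends to a representation of $P$. The element $b_{\omega_i}\otimes\tilde f_ib_{\omega_i}$ is highest of weight $2\omega_i-\alpha_i$, so $t(\alpha_i)=1$. Hence $(M,\varphi)$ comes from $\Rep(P/Q)$.
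\end{proof}

\subsection*{Remaining Questions}

Theorem \ref{wild} is proved only in characteristic zero, since its proof relies on (F4). Also, Corollary \ref{TLwild} addresses only the first half of \cite[Problem 1]{Al}: it identifies the center of the Temperley--Lieb category at a root of unity and shows that classifying its indecomposable objects is a wild problem. We have not computed the semisimplification of that center.

\end{document}
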